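\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Lb}{{\mathbb L}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cp}{\operatorname{cap}_L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the quadratic variation of time-dependent functionals\\
of diffusions with divergence form generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract:}
Let $(X,P_{s,x})$ be the diffusion generated by a uniformly elliptic
divergence form operator with measurable coefficients, and let
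$u\in\Lb_2(0,T;H^1_\varrho)$,
$\partial_tu\in\Lb_2(0,T;H^{-1}_\varrho)$. We prove that, for
quasi-every $(s,x)$, $u(t,X_t)$ is a $P_{s,x}$-Dirichlet process if
and only if $r\mapsto e^{r\Delta/2}u(s,\cdot)(x)$ has finite
$2$-variation. This condition can fail on a set of positive parabolic
capacity, although no condition is needed along dyadic or uniform
partitions. We also find all integrability conditions of Orlicz type
that imply it. If $\partial_tu=g^0+\dv\bar g$ and
$\phi,\psi\ge1$ are nondecreasing, then local integrability of
$|\nabla u|^2\phi(|\nabla u|)+|\bar g|^2\psi(|\bar g|)$ is sufficient
exactly when
$\liminf_{y\to\infty}\phi(y)\psi(y)/(\log\log\log y)^2>0$.}

\section{Introduction}

Let $Q_T=[0,T]\times\R^d$ and let $(X,P_{s,x})$ be the diffusion
generated by
\begin{equation}\label{eq:L}
L_t=\tfrac12\dv(a\nabla)+b\cdot\nabla,\qquad
\lambda I\le a=a^*\le\Lambda I,\quad |b|\le\Lambda_1,
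\end{equation}
where $a,b$ are measurable functions on $Q_T$ and $\lambda>0$. This
paper is about the quadratic variation of
$X^u_{s,t}=u(t,X_t)-u(s,X_s)$ for $u$ in the energy space
$\WW_\varrho$ of parabolic equations. Thus
$u,\nabla u\in\Lb_{2,\varrho}(Q_T)$ and, with $\LL=\partial_t+L_t$,
\begin{equation}\label{eq:fg}
\partial_tu=g^0+\dv\bar g,\qquad \LL u=f^0+\dv\bar f
\end{equation}
for some $g^0,\bar g,f^0,\bar f\in\Lb_{2,\varrho}(Q_T)$. Here
$\varrho$ is a fixed integrable weight, a negative power of
$1+|x|^2$.

A continuous process has zero quadratic variation if the sums of its
squared increments tend to zero in probability along \emph{every}
sequence of deterministic partitions with mesh tending to zero. A
Dirichlet process in the sense of F\"ollmer \cite{Fo} is the sum of
such an adapted process and a continuous square-integrable
martingale.

For time-independent $u\in H^1$ and symmetric diffusions, Fukushima's
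decomposition \cite{FOT} gives a remainder of zero energy. Dupoiron,
Mathieu and San Mart\'\i n \cite{DMS} showed that it has zero
quadratic variation along dyadic partitions for quasi-every starting
point. Arbitrary partitions are covered by F\"ollmer and Protter
\cite{FP} for Brownian motion, and by Rozkosz \cite{Ro} for
divergence form operators when $u\in W^1_q$, $q>2$. Lejay \cite{Le}
treated time-dependent $u$ with $\nabla u$ and $\partial_tu$ in
$\Lb_\infty(0,T;\Lb_p)$ for large $p$. Pathwise It\^o formulae for
weakly differentiable functions along a given sequence of partitions
are studied in \cite{AC}.

The closest work is that of Klimsiak \cite{Kl}. He proved that for
$u\in\WW_\varrho$ the functional $X^u$ is a $P_{s,x}$-Dirichlet
process on $[r,T]$ whenever $r>s$. For the whole interval $[s,T]$ and
quasi-every (q.e.) $(s,x)$, the main theorem of
\cite[Section 4]{Kl} makes two assertions. Part (iii) asserts the
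Dirichlet property when
\begin{equation}\label{eq:Kl}
\partial_tu\in\Lb_{2,\varrho}(Q_T)+\Lb_2(0,T;W^{-1}_{p,\varrho})
\quad\text{for some }p>2.
\end{equation}
Part (iv) gives it for general $u$ along a subsequence of any given
sequence of partitions. The natural question is whether the extra
hypothesis and the subsequence can be dropped and, if not, what the
exact condition is. We answer both questions. To our knowledge they
have not been settled since \cite{Kl}.

Section \ref{sec2} contains the facts on parabolic capacity that we
need. In Section \ref{sec3} we show that the only obstruction is
deterministic and does not depend on $L_t$. Let $G_r$ be the centred
Gaussian density with covariance $rI$, and put
\[
h_{s,x}(r)=(G_r*u(s,\cdot))(x),\qquad r>0.
\]
By Theorem \ref{th:crit}, for q.e.\ $(s,x)$ the process
$u(t,X_t)-h_{s,x}(t-s)$ is always a Dirichlet process on $[s,T]$.
Hence $X^u$ is one if and only if $h_{s,x}$ has finite $2$-variation.
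The theorem also shows that neither a hypothesis nor a subsequence is
needed for partitions in which neighbouring intervals have comparable
lengths.

Section \ref{sec4} contains a bound for the $2$-variation of
Littlewood--Paley sums that is valid off sets of zero capacity. In
Section \ref{sec5} we use it to determine all Orlicz conditions on
$\nabla u$ and $\bar g$ that guarantee the Dirichlet property q.e.\
(Theorem \ref{th:orlicz}). In particular, with $\log_3=\log\log\log$,
each of the local conditions
\[
\bar g\in L^2(\log_3L)^2,\qquad
\nabla u\in L^2(\log_3L)^2,\qquad
\bar f\in L^2\log_3L
\]
is sufficient, and none of the logarithmic factors can be replaced by
one of smaller order. So membership in $\WW_\varrho$ alone is not
enough. Our examples also show that (\ref{eq:Kl}), as it is stated in
the arXiv version of \cite{Kl}, is not enough. The argument given
there uses $\bar f\in\Lb_{p,\varrho}(Q_T)$, that is,
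$p$-integrability in time as well. This is a special case of our
third condition. A martingale estimate is proved in the Appendix.

Several ideas come from elsewhere. The factor $\log\log n$ in the
square variation of a sum of $n$ independent terms is due to Taylor
\cite{Ta}, Qian \cite{Qi} and Lewko and Lewko \cite{LL}. Jones and
Wang \cite{JW} used it to disprove $2$-variation inequalities in
harmonic analysis, and our examples rest on the same mechanism. We
also use the forward--backward decomposition of Lyons and Zheng
\cite{LZ}, the usual splitting into long and short variations (see
\cite{JSW}), and an inequality of Lions and Villani \cite{LV}.

Our notation is as follows. $\check Q_T=(0,T)\times\R^d$, and
$f\in\Lb_{2,\varrho}$ means $f\varrho\in\Lb_2$. We write $u(t)$ for
the value at $t$ of the representative of $u\in\WW_\varrho$ in
$C([0,T];\Lb_{2,\varrho}(\R^d))$. The space-time Fourier transform of
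$v$ is $\hat v(\omega,\xi)$, and $\WW$ is the space of functions on
$\R^{1+d}$ with
\[
\|v\|_\WW^2=\int\Big(1+|\xi|^2+\frac{\omega^2}{1+|\xi|^2}\Big)
|\hat v|^2\,d\omega\,d\xi<\infty.
\]
If $u\in\WW_\varrho$ and $\chi\in C_c^\infty(\check Q_T)$, then
$\chi u\in\WW$. For a function $f$ on $I\subset\R$ put
\[
V_n(f;I)=\sup_{t_0\le\dots\le t_n,\ t_i\in I}
\Big(\sum_{i=1}^n|f(t_i)-f(t_{i-1})|^2\Big)^{1/2},
\qquad V(f;I)=\sup_nV_n(f;I).
\]
For a sequence $y=(y_k)_{k\ge1}$, $\VV(y)$ is the $2$-variation $V$
of its partial sums, the empty sum included. It is a seminorm, and
$\VV(y)\le\sum|y_k|$. Finally,
\[
w_k=\log\log(k+16),\qquad \ell(y)=\log\log\log(y+e^{16}).
\]
Both are at least $1$. The letters $C,c$ denote positive constants.

\section{Parabolic capacity}\label{sec2}

For a Borel set $N\subset[0,T)\times\R^d$ let
\[
\cp(N)=\int_{Q_T}P_{s,x}\big((t,X_t)\in N\text{ for some }
t\in[s,T)\big)\,ds\,dx.
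\]
A property holds q.e.\ if it holds off a Borel set with $\cp=0$. The
set $\{0\}\times\R^d$ is null, so we consider only $s>0$. We use the
following known facts (see \cite{Pi,Os} and \cite[Section 2]{Kl}).
\begin{enumerate}
\item[(C1)] The null subsets of $\check Q_T$ are the same for all
operators of the form (\ref{eq:L}). A Borel set is null if all its
compact subsets are null.
\item[(C2)] If $0<s<T$ and $E\subset\R^d$ has positive Lebesgue
measure, then $\cp(\{s\}\times E)>0$.
\end{enumerate}

Let $B$ be a standard Brownian motion under the $\sigma$-finite
measure $P$ for which $B_0$ is distributed according to Lebesgue
measure. For a compact $K\subset\check Q_T$ let $\tau$ be the first
time at which $(t,B_t)\in K$. We call
\[
\mu=P\big(\tau<\infty,\ (\tau,B_\tau)\in\cdot\,\big)
\]
a \emph{test measure}. It is finite and carried by $K$. By (C1) it is
nonzero if $\cp(K)>0$. Hence \emph{a Borel subset of $\check Q_T$
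that is null for all test measures has zero capacity}. Below, $\mu$
always denotes a test measure, and constants may depend on it.

The strong Markov property and the invariance of Lebesgue measure
give
\begin{equation}\label{eq:pot}
\int_{\{s<t\}}G_{t-s}(y-x)\,\mu(ds\,dx)\le1
\end{equation}
for all $t$ and a.e.\ $y$, and then for all $y$ by Fatou's lemma.
Taking $t$ at distance $r$ after the box in question, we obtain
\begin{equation}\label{eq:frost}
\mu(Q)\le Cr^{d/2}
\end{equation}
for every box $Q$ with time side $r$ and space sides $\sqrt r$. Put
\[
m_r(\omega,\xi)=\min\{1,r(|\omega|+|\xi|^2)\}\,(1+r|\xi|^2)^{-d-1}.
\]

\begin{lemma}\label{lem:trace}
Let $v\in\WW$, $0<r\le1$ and $|\hat f|\le m_r|\hat v|$. Then $f$ is
continuous and
\[
\int|f|^2\,d\mu\le
C\int\frac{r(\omega^2+|\xi|^4)}{(1+r|\xi|^2)^2}\,
|\hat v|^2\,d\omega\,d\xi .
\]
The sum of the right-hand side over $r=4^{-k}$, $k\ge0$, and its
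integral over $(0,1)$ against $dr/r$ are at most $C\|v\|_\WW^2$.
\end{lemma}
\begin{proof}
Tile $\R^{1+d}$ by boxes as in (\ref{eq:frost}). On each of them
Sobolev's inequality gives
\[
\sup_Q|f|^2\le Cr^{-1-d/2}\sum_{j\le1,\,|\alpha|\le d}
r^{2j+|\alpha|}\int_Q|\partial_t^j\partial_x^\alpha f|^2 .
\]
Multiplying by $\mu(Q)$ and summing, we get
\[
\int|f|^2d\mu\le \frac Cr\int(1+r|\xi|^2)^d(1+r^2\omega^2)|\hat f|^2 .
\]
Now insert the bound on $\hat f$. The last assertion follows from
$\int_0^1(1+r|\xi|^2)^{-2}dr=(1+|\xi|^2)^{-1}$ and its discrete
analogue.
\end{proof}

\begin{lemma}\label{lem:qe}
Let $u\in\WW_\varrho$, $\kappa\ge1$, and let $F\ge0$ with
$F\varrho^2\in\Lb_1(Q_T)$. Write $h=h_{s,x}$ and
$\tilde h(r)=(G_{\kappa r}*u(s+r))(x)$. Then for q.e.\ $(s,x)$,
\begin{gather}
\int_s^T\!\!\int F(t,y)\,G_{\kappa(t-s)}(y-x)\,dy\,dt<\infty,
\label{eq:qe1}\\
\int_0^{T-s}\big(r^2h'(r)^2+|\tilde h(r)-h(r)|^2\big)\frac{dr}r<\infty.
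\label{eq:qe2}
\end{gather}
\end{lemma}
\begin{proof}
Both conditions define Borel sets. Fix a compact
$K\subset\check Q_T$.

For (\ref{eq:qe1}) we may, by (C1), use the test measure built from
$\sqrt\kappa B$. It satisfies (\ref{eq:pot}) with $G_{\kappa(t-s)}$
in place of $G_{t-s}$. For large $R$, the part $|y|>R$ of the
integral is bounded on $K$. The part $|y|\le R$ is integrable against
the test measure by Fubini's theorem.

For (\ref{eq:qe2}) take $\chi\in C_c^\infty(\check Q_T)$ equal to $1$
near $K$. For $(s,x)\in K$, replacing $u$ by $v=\chi u$ changes
$h(r)$, $h'(r)$ and $\tilde h(r)$ by $O(e^{-c/r})$ as $r\to0$. As
functions of $(s,x)$, $rh'(r)$ and $\tilde h(r)-h(r)$ are then
obtained from $v$ by the multipliers
\[
-\tfrac12r|\xi|^2e^{-r|\xi|^2/2},\qquad
e^{ir\omega-\kappa r|\xi|^2/2}-e^{-r|\xi|^2/2}.
\]
Both are bounded by $Cm_r$. By Lemma \ref{lem:trace},
(\ref{eq:qe2}) holds $\mu$-a.e.
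\end{proof}

\section{Time-dependent functionals and Dirichlet processes}
\label{sec3}

We start from parts (i) and (ii) of the main theorem of
\cite[Section 4]{Kl}. These are not affected by the counterexample in
Section \ref{sec5}.

\begin{theorem}[Klimsiak]\label{th:Kl}
Each $u\in\WW_\varrho$ has a quasi-continuous version with the
following properties.
\begin{enumerate}
\item[\rm(i)] For every $(s,x)$ and $r\in(s,T]$, under $P_{s,x}$,
\[
X^u_{r,t}=M^u_{r,t}+A^u_{r,t},\qquad t\in[r,T].
\]
Here $M^u_{r,\cdot}$ is a continuous square-integrable martingale
with bracket
$\int_r^t(a\nabla u\cdot\nabla u)(\theta,X_\theta)\,d\theta$, and
$A^u_{r,\cdot}$ is continuous and has zero quadratic variation on
$[r,T]$. The variable $A^u_{r,t}$ depends on $u$ only through the
restrictions of $f^0,\bar f$ to $[r,t]\times\R^d$.
\item[\rm(ii)] For q.e.\ $(s,x)$ the decomposition also holds for
$r=s$, with continuous terms.
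\end{enumerate}
\end{theorem}

We always use this version. For each $t\in(0,T)$ it agrees a.e.\ with
$u(t)$, because smooth approximations of $u$ converge q.e.\ along a
subsequence and (C2) applies. We also use Aronson's bound \cite{Ar}:
for all large $\kappa$ the transition density satisfies
\begin{equation}\label{eq:aronson}
p(s,x,t,y)\le CG_{\kappa(t-s)}(y-x).
\end{equation}
Put $F=|\nabla u|^2+|f^0|^2+|\bar f|^2$ and
$I_k=[s+4^{-k-1},s+4^{-k}]$.

\begin{lemma}\label{lem:incr}
There are $\kappa\ge1$ and $C$ such that (\ref{eq:aronson}) holds
and, whenever $r<t$ belong to one interval $I_k\subset(s,T)$,
\[
E_{s,x}|X^u_{r,t}|^2\le
C\int_r^t\!\!\int F(\theta,y)\,G_{\kappa(\theta-s)}(y-x)\,dy\,d\theta.
\]
\end{lemma}
\begin{proof}
Let $v\in\WW_\varrho$ solve $\LL v=\one_{[0,t]}(f^0+\dv\bar f)$,
$v(T)=0$ (see \cite{LSU}). Then $v(t)=0$, so
\begin{equation}\label{eq:Av}
A^u_{r,t}=A^v_{r,t}=-v(r,X_r)-M^v_{r,t}.
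\end{equation}
We use Aronson's weighted energy estimate. Let
$\Gamma(\theta,y)=\exp(-|y-x|^2/2\kappa(\theta-s))$, so that
$|\nabla\Gamma|^2=\frac2\kappa\Gamma\,\partial_\theta\Gamma$. For
a.e.\ $\theta\in(r,t)$,
\begin{align*}
\frac d{d\theta}\int v^2\Gamma
&=\int v^2\partial_\theta\Gamma
+\int(a\nabla v-2\bar f)\cdot(\Gamma\nabla v+v\nabla\Gamma)
+2\int(f^0-b\cdot\nabla v)v\Gamma\\
&\ge\frac\lambda2\int|\nabla v|^2\Gamma
+\int v^2\Big(\partial_\theta\Gamma
-C_0\frac{|\nabla\Gamma|^2}\Gamma\Big)-C\int(F+v^2)\Gamma,
\end{align*}
where $C_0$ depends only on $\lambda,\Lambda$. For $\kappa\ge2C_0$
the middle term is nonnegative. Gronwall's lemma, applied backwards
from $t$, gives
\[
\int v^2(r)\Gamma(r)+\int_r^t\!\!\int|\nabla v|^2\Gamma
\le C\int_r^t\!\!\int F\Gamma.
\]
On $I_k$ the functions $G_{\kappa(\theta-s)}(y-x)$ and
$2^{kd}\Gamma(\theta,y)$ are comparable. Hence (\ref{eq:aronson}) and
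(\ref{eq:Av}) give the asserted bound for $A^u_{r,t}$. For
$M^u_{r,t}$ it follows directly from (\ref{eq:aronson}).
\end{proof}

\begin{theorem}\label{th:crit}
Let $u\in\WW_\varrho$. There is a set $N$ with $\cp(N)=0$ such that
for $(s,x)\notin N$ the function $h=h_{s,x}$ extends continuously to
$0$ by $h(0)=u(s,x)$, the martingale $M^u_{s,\cdot}$ is
square-integrable, and the following statements hold under $P_{s,x}$.
\begin{enumerate}
\item[\rm(i)] The process $D_t=A^u_{s,t}-h(t-s)+h(0)$ has zero
quadratic variation on $[s,T]$.
\item[\rm(ii)] $X^u_{s,\cdot}$ is a Dirichlet process on $[s,T]$ if
and only if $V(h;(0,1])<\infty$. If this fails, then the sums of
squared increments of $X^u_{s,\cdot}$ tend to infinity in probability
along some sequence of partitions with mesh tending to zero.
\item[\rm(iii)] Let $\{\Pi_m\}$ be partitions of $[s,T]$ with mesh
tending to zero. Suppose that, for some $R>1$, each $\Pi_m$ has at
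most $R$ intervals $[t_i,t_{i+1}]$ with $t_{i+1}-s>R(t_i-s)$. Then
$A^u_{s,\cdot}$ has zero quadratic variation along $\{\Pi_m\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $N$ be the union of the exceptional sets in Theorem
\ref{th:Kl}(ii) and Lemma \ref{lem:qe}, with $F$ and $\kappa$ as in
Lemma \ref{lem:incr}. Fix $(s,x)\notin N$. Then
\[
\nu(dt)=\Big(\int F(t,y)G_{\kappa(t-s)}(y-x)\,dy+(t-s)h'(t-s)^2
+\frac{|\tilde h-h|^2(t-s)}{t-s}\Big)dt
\]
is a finite measure on $(s,T)$. In particular $M^u_{s,\cdot}$ is
square-integrable.

(i) Put $Z_t=u(t,X_t)-h(t-s)$ and let $k$ be large. By Lemma
\ref{lem:incr} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Z1}
E_{s,x}|Z_t-Z_r|^2\le C\nu([r,t]),\qquad r<t,\quad r,t\in I_k.
\end{equation}
By (\ref{eq:aronson}) and the Gaussian Poincar\'e inequality, for
a.e.\ $t$,
\[
E_{s,x}|u(t,X_t)-\tilde h(t-s)|^2\le
C(t-s)\int|\nabla u(t,y)|^2G_{\kappa(t-s)}(y-x)\,dy.
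\]
Hence $4^k\int_{I_k}E_{s,x}Z_t^2\,dt\le C\nu(I_k)$. Together with
(\ref{eq:Z1}) this gives
\begin{equation}\label{eq:Z2}
\sup_{t\in I_k}E_{s,x}Z_t^2\le C\nu(I_k).
\end{equation}
So $Z_t\to0$ in $\Lb_2$ as $t\downarrow s$. Since
$u(t,X_t)\to u(s,x)$ a.s., we get $h(0+)=u(s,x)$. We set $Z_s=0$.

Let $\{t_i\}$ be any partition of $[s,s+4^{-n}]$, with $n$ large. To
the intervals $[t_i,t_{i+1}]$ contained in some $I_k$ we apply
(\ref{eq:Z1}). For the others we use
$|Z_{t_{i+1}}-Z_{t_i}|^2\le2Z_{t_i}^2+2Z_{t_{i+1}}^2$ and
(\ref{eq:Z2}). Each $I_k$ contains at most one left endpoint and at
most one right endpoint of intervals of the second kind. Since
$D=Z-M^u_{s,\cdot}$, we obtain
\[
E_{s,x}\sum_i|D_{t_{i+1}}-D_{t_i}|^2\le C\nu((s,s+4^{-n}]),
\]
with $C$ independent of the partition and of $n$.

On $[s+4^{-n},T]$ the process $D$ has zero quadratic variation, by
Theorem \ref{th:Kl}(i) and the smoothness of $h$ on $(0,\infty)$. As
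$D$ is continuous, adding the point $s+4^{-n}$ to a partition changes
the quadratic sum by an amount that tends to zero with the mesh.
Letting first the mesh tend to zero and then $n\to\infty$ proves (i).

(ii) Suppose $V(h;(0,1])<\infty$. Then $V(h;[0,\delta])\to0$ as
$\delta\to0$. Indeed, otherwise continuity at $0$ would give
infinitely many disjoint intervals on which the $2$-variation of $h$
is bounded from below. As $h$ is smooth away from $0$, it has zero
quadratic variation. By (i), so does $A^u_{s,\cdot}$.

If $V(h;(0,1])=\infty$, then $V(h;(0,1/m])=\infty$ for every $m$. So
there are partitions of $[s,T]$ with mesh at most $1/m$ on which the
quadratic sum of $h(\cdot-s)$ exceeds $m$. The quadratic sums of
$M^u_{s,\cdot}+D$ are bounded in probability, so those of
$X^u_{s,\cdot}$ tend to infinity in probability. This is impossible
for a Dirichlet process.

(iii) By (i) it suffices to consider $h$. The exceptional intervals
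contribute $o(1)$, since $h$ is uniformly continuous. For the others,
with $r_i=t_i-s$,
\[
|h(r_{i+1})-h(r_i)|^2\le\log\frac{r_{i+1}}{r_i}
\int_{r_i}^{r_{i+1}}rh'(r)^2\,dr .
\]
The logarithm is at most $\log R$, and it tends to zero uniformly for
intervals away from $0$. By (\ref{eq:qe2}) and dominated convergence
the sum tends to zero.
\end{proof}

\begin{remark}
Part (iii) applies to $\{s\}\cup(\Pi_m\cap[s,T])$ whenever $\Pi_m$
are partitions of $[0,T]$ with mesh tending to zero in which the
ratios of lengths of neighbouring intervals are bounded. Only the
first two intervals can then be exceptional. This covers dyadic and
uniform partitions, with one set $N$ for all such sequences.
\end{remark}

\section{Square variation of Littlewood--Paley sums}\label{sec4}

For $y\in H^1(\R;\Lb_2(\R^d))$ and $\gamma>0$ put
\[
\|y\|_{(\gamma)}^2=\gamma\|y\|_2^2+\gamma^{-1}\|\partial_ty\|_2^2,
\]
with the norms on the right taken over $\R^{1+d}$. If $\hat y$
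vanishes for large $|\xi|$, then $y$ is continuous. The aim of this
section is the following estimate.

\begin{proposition}\label{prop:LP}
For $k\ge1$ let $4^k/w_k\le\gamma_k\le4^kw_k$, and let
$y_k\in H^1(\R;\Lb_2(\R^d))$ be real functions such that $\hat y_k$
vanishes unless $2^{k-1}\le|\xi|\le2^{k+1}$. Then
\begin{equation}\label{eq:LP}
\int\VV\big((y_k)_{k\ge1}\big)\,d\mu\le
C\Big(\sum_kw_k\|y_k\|_{(\gamma_k)}^2\Big)^{1/2}.
\end{equation}
\end{proposition}

We first treat the parabolic scaling $\gamma_k=4^k$ by a martingale
argument. We then change the scaling by duality, using the positivity
of $\mu$. The freedom in $\gamma_k$ is what will allow us to trade
integrability of $\nabla u$ for that of $\bar g$.

\subsection{The parabolic scaling}

\begin{lemma}\label{lem:LZ}
Let $v\in H^1(\R;H^d(\R^d))$ and
$p_k(s,x)=(G_{4^{-k}}*v(s+4^{-k}))(x)$. Then for $n\ge1$,
\[
\int v^2\,d\mu\le C\|v\|_\WW^2,\qquad
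\int V(k\mapsto p_k;\{0,\dots,n\})^2\,d\mu\le Cw_n\|v\|_\WW^2 .
\]
\end{lemma}
\begin{proof}
By density we may assume that $v$ is a Schwartz function. Put
$q^0=(1-\Delta)^{-1}(\partial_t+\frac12\Delta)v$ and
$\bar q=-\nabla q^0$. Then
$(\partial_t+\frac12\Delta)v=q^0+\dv\bar q$ and
$\|q^0\|_2+\|\bar q\|_2\le C\|v\|_\WW$.

Let $S=T+1$ and $\bar B_t=B_{S-t}$. Under $P$ the processes $B$ and
$\bar B$ have the same law on $[0,S]$. The backward and forward It\^o
integrals of $\bar q(\theta,B_\theta)$ differ by
$\int\dv\bar q(\theta,B_\theta)\,d\theta$. Hence It\^o's formula
takes the Lyons--Zheng form
\begin{align*}
v(t,B_t)-v(0,B_0)
&=\int_0^t(\nabla v-\bar q)(\theta,B_\theta)\,dB_\theta
-\int_{S-t}^S\bar q(S-\theta,\bar B_\theta)\,d\bar B_\theta\\
&\quad+\int_0^tq^0(\theta,B_\theta)\,d\theta .
\end{align*}
Apply Lemma \ref{lem:mart} to the two martingales, conditionally on
$B_0$ and on $\bar B_0$ respectively. Bound the last term by its
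total variation. This gives
\begin{equation}\label{eq:Vn}
E\,V_n(v(\cdot,B_\cdot);[0,S])^2\le Cw_n\|v\|_\WW^2 .
\end{equation}
As $Ev^2(0,B_0)=\|v(0)\|_2^2\le C\|v\|_\WW^2$, the case $n=1$ yields
the first assertion. On $\{\tau<\infty\}$,
\[
p_k(\tau,B_\tau)
=E\big(v(\tau+4^{-k},B_{\tau+4^{-k}})\,|\,\mathcal F_\tau\big).
\]
So the second assertion follows from (\ref{eq:Vn}) and Jensen's
inequality.
\end{proof}

By duality, the first assertion implies that
\begin{equation}\label{eq:energy}
\int\frac{1+|\xi|^2}{(1+|\xi|^2)^2+\omega^2}\,
|\hat\mu|^2\,d\omega\,d\xi<\infty .
\end{equation}

\begin{lemma}\label{lem:bal}
Inequality (\ref{eq:LP}) holds for $\gamma_k=4^k$, even if $\hat y_k$
is only assumed to vanish unless $2^{k-2}\le|\xi|\le2^{k+2}$.
\end{lemma}
\begin{proof}
For $j\ge0$ let $J_j=\{k\ge1:2^j\le w_k<2^{j+1}\}$. Put
\[
n=\max J_j,\qquad v_j=\sum_{k\in J_j}y_k,\qquad
\sigma_j^2=\sum_{k\in J_j}\|y_k\|_{(4^k)}^2.
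\]
The annuli have bounded overlap. So $\|v_j\|_\WW\le C\sigma_j$, and
the same bound holds for the function $v^*$ with
$\widehat{v^*}=\sum_{k\in J_j}|\hat y_k|$. Define $p_k$ from $v_j$ as
in Lemma \ref{lem:LZ}, and let
\[
d_k=\sum_{i\in J_j,\ i\le k}y_i-p_k,\qquad 0\le k\le n.
\]
With $r=4^{-k}$ we have
\[
\hat d_k=\sum_{i\in J_j}
\big(\one_{\{i\le k\}}-e^{ir\omega-r|\xi|^2/2}\big)\hat y_i,
\]
where $i$ in the exponent is the imaginary unit. On the support of
$\hat y_i$ we have $r|\xi|^2\le16$ if $i\le k$, and $r|\xi|^2\ge1/4$
if $i>k$. In both cases the multiplier is bounded by $Cm_r$. Lemma
\ref{lem:trace}, applied with $v^*$, gives
$\sum_k\int d_k^2\,d\mu\le C\sigma_j^2$. Hence, by Lemma
\ref{lem:LZ},
\[
\int\VV(y\one_{J_j})^2\,d\mu\le C2^j\sigma_j^2,\qquad
\int v_j^2\,d\mu\le C\sigma_j^2 .
\]
An interval of integers is a union of whole blocks $J_j$ and at most
two parts of blocks. Therefore
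\[
\VV(y)\le C\Big(\sum_j\VV(y\one_{J_j})^2\Big)^{1/2}+\sum_j|v_j| .
\]
The $\Lb_2(\mu)$-norm of the right-hand side is at most
\[
C\Big(\sum_j2^j\sigma_j^2\Big)^{1/2}+C\sum_j\sigma_j
\le C\Big(\sum_j2^j\sigma_j^2\Big)^{1/2}.
\]
As $\mu$ is finite, the lemma follows.
\end{proof}

\subsection{Change of scaling}

In what follows $\iint\dots d\mu\,d\mu$ denotes integration against
$\mu(ds\,dx)\,\mu(dt\,dy)$. Put
\[
\beta(r)=\sup_{\alpha\ge1}\frac1\alpha\iint
\min\Big\{\frac{\alpha|t-s|}r,\,e^{-|t-s|/(\alpha r)}\Big\}
G_r(x-y)\,d\mu\,d\mu .
\]

\begin{lemma}\label{lem:beta}
$\displaystyle\int_0^\infty\min\{1,1/r\}\,\beta(r)\,\frac{dr}r<\infty$.
\end{lemma}
\begin{proof}
Since $\beta$ is bounded on $[1,\infty)$, only $r<1$ matters. Fix a
nonzero $0\le\eta\in C_c^\infty((1,2))$ and put
\[
Q(\delta,r)=\iint(\eta*\eta)\Big(\frac{t-s}\delta\Big)G_r(x-y)\,
d\mu\,d\mu .
\]
Only pairs with $2\delta<t-s<4\delta$ contribute. In particular $Q=0$
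for $\delta>T$, and
\begin{equation}\label{eq:diag}
Q(\delta,\delta)\le C\iint_{\{2\delta<t-s<4\delta\}}G_{t-s}(x-y)\,
d\mu\,d\mu .
\end{equation}
For $t>0$ the integral
$\int_0^\infty(\eta*\eta)(t/\delta)\,d\delta/\delta$ is a positive
constant. So the double integral defining $\beta(r)$ is at most
\[
C\int_0^\infty\min\{\alpha\delta/r,e^{-\delta/(\alpha r)}\}\,
Q(\delta,r)\,\frac{d\delta}\delta.
\]
Splitting at $\delta=r$, we get $\beta\le C(\beta_1+\beta_2)$, where
\[
\beta_1(r)=\frac1r\int_0^rQ(\delta,r)\,d\delta,\qquad
\beta_2(r)=\sup_{\delta\ge r}\frac r\delta\,Q(\delta,r).
\]

\emph{Two bounds for $\partial_rQ$.} Consider the nonnegative
functions
\[
H^\pm(\theta,z)=\int\eta\Big(\pm\frac{s-\theta}\delta\Big)
G_{r/2}(z-x)\,\mu(ds\,dx).
\]
Then
\[
Q=\frac1\delta\int H^+H^-\,d\theta\,dz,\qquad
\partial_rQ=-\frac1{2\delta}\int\nabla H^+\cdot\nabla H^-\,d\theta\,dz.
\]
For $j=1,2$ put
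$A_j(\delta,r)=\delta^{-1}\|(-\Delta)^{j/2}H^\pm\|_2^2$. By
Plancherel's theorem this does not depend on the sign, and
\[
A_j(\delta,r)=c\,\delta\int|\hat\eta(\delta\omega)|^2|\xi|^{2j}
e^{-r|\xi|^2/2}|\hat\mu|^2\,d\omega\,d\xi .
\]
Clearly $|\partial_rQ|\le A_1$.

The second bound uses positivity. Let $H=H^\pm(\theta,\cdot)$. If $H$
is not identically zero, it is positive with Gaussian decay, and
$|\nabla H|\le C(1+|z|)H$. Integration by parts gives
\[
\int\frac{|\nabla H|^4}{H^2}
=\int\frac{|\nabla H|^2\Delta H+2D^2H\,\nabla H\cdot\nabla H}H
\le3\Big\|\frac{|\nabla H|^2}H\Big\|_2\|\Delta H\|_2 .
\]
Thus $\||\nabla H|^2/H\|_2\le3\|\Delta H\|_2$, which is the
Lions--Villani inequality. Write
\[
|\nabla H^+||\nabla H^-|=(H^+H^-)^{1/2}
\Big(\frac{|\nabla H^+|^2}{H^+}\Big)^{1/2}
\Big(\frac{|\nabla H^-|^2}{H^-}\Big)^{1/2}.
\]
H\"older's inequality now gives
\begin{equation}\label{eq:sqrt}
|\partial_rQ|\le\tfrac32\sqrt{QA_2}.
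\end{equation}
Finally, set
\[
\rho(r)=r\int(1+r|\omega|)^{-4}|\xi|^2e^{-r|\xi|^2/2}|\hat\mu|^2
\,d\omega\,d\xi .
\]
Then $A_1(\delta,r)\le C(\delta/r)\rho(r)$ for $r\le\delta$.
Moreover, by (\ref{eq:energy}),
\[
\int_0^{T+1}\rho(r)\,dr\le
C\int\frac{|\xi|^2}{(1+|\xi|^2+|\omega|)^2}|\hat\mu|^2\,d\omega\,d\xi
<\infty.
\]

\emph{The term $\beta_1$.} By (\ref{eq:sqrt}), for $r\ge\delta$,
\[
\sqrt{Q(\delta,r)}\le\sqrt{Q(\delta,\delta)}
+\int_\delta^r\sqrt{A_2(\delta,r')}\,dr'.
\]
Since $\int_\delta^\infty A_2(\delta,r)\,dr=2A_1(\delta,\delta)$,
Hardy's inequality yields
\[
\int_\delta^\infty Q(\delta,r)\frac{dr}{r^2}
\le\frac{2Q(\delta,\delta)}\delta+C\rho(\delta).
\]
The right-hand side is integrable over $\delta\in(0,1)$, by
(\ref{eq:diag}) and (\ref{eq:pot}). Hence
$\int_0^1\beta_1(r)\,dr/r<\infty$.

\emph{The term $\beta_2$.} For $r\le\delta\le T$ we have
$Q(\delta,r)\le Q(\delta,\delta)+\int_r^\delta A_1(\delta,r')\,dr'$.
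Together with (\ref{eq:diag}) this gives
\[
\beta_2(r)\le C\iint_{\{t-s>r\}}\frac r{t-s}\,G_{t-s}(x-y)\,d\mu\,d\mu
+Cr\int_r^{T+1}\rho(r')\frac{dr'}{r'} .
\]
By Fubini's theorem and (\ref{eq:pot}),
$\int_0^1\beta_2(r)\,dr/r<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:LP}]
By monotone convergence we may assume that $y_k=0$ for $k>n$,
provided the constants do not depend on $n$.

For each $z=(s,x)$ choose, measurably in $z$, disjoint intervals of
integers $J_i(z)\subset[1,n]$ and numbers $a_i(z)$ with
$\sum a_i^2\le1$, such that
$\VV(y(z))=\sum_ia_i(z)\sum_{k\in J_i(z)}y_k(z)$. Let
$c_k(z)=a_i(z)$ for $k\in J_i(z)$, and $c_k(z)=0$ for other $k$. Then
$|c_k|\le1$ and
\begin{equation}\label{eq:lin}
\sum_kc_ky_k=\VV(y),\qquad
\Big|\sum_kc_k(z)\,y'_k\Big|\le\VV(y')
\quad\text{for every sequence }y'.
\end{equation}
Let $\zeta$ be a smooth real even function supported in
$\{1/4\le|\xi|\le4\}$ and equal to $1$ on $\{1/2\le|\xi|\le2\}$. Let
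$Z_k$ be the operator with symbol $\zeta(2^{-k}\xi)$, and let $z_k$
be the convolution kernel of $Z_k^2$. Consider the functionals
\[
T_kf=\int c_k\,Z_kf\,d\mu,\qquad f\in H^1(\R;\Lb_2(\R^d)).
\]
The Green function of $\gamma-\gamma^{-1}\partial_t^2$ is
$\frac12e^{-\gamma|t|}$. So the squared norm of $T_k$ with respect to
$\|\cdot\|_{(\gamma)}$ is
\[
e_k(\gamma)=\frac12\iint e^{-\gamma|t-s|}z_k(x-y)\,
c_k(s,x)c_k(t,y)\,d\mu\,d\mu .
\]
By (\ref{eq:lin}) and Lemma \ref{lem:bal}, for any $f_1,\dots,f_n$,
\[
\Big|\sum_kT_kf_k\Big|\le\int\VV((Z_kf_k)_k)\,d\mu
\le C\Big(\sum_kw_k\|f_k\|_{(4^k)}^2\Big)^{1/2}.
\]
This means that
\begin{equation}\label{eq:dual}
\sum_kw_k^{-1}e_k(4^k)\le C.
\end{equation}

We compare $e_k(\gamma_k)$ with $e_k(4^k)$. The kernel $z_k$ is a
dilate of a fixed Schwartz function, so
\[
|z_k|\le C\int_{4^{-k}}^\infty(4^kr)^{-2}G_r\,\frac{dr}r .
\]
For $r\ge4^{-k}$ and $\alpha=w_k4^kr$, both $\gamma_k$ and $4^k$ lie
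in $[1/(\alpha r),\alpha/r]$. Hence
\[
\big|e^{-\gamma_k|t|}-e^{-4^k|t|}\big|
\le\min\{\alpha|t|/r,\,e^{-|t|/(\alpha r)}\}.
\]
It follows that
\[
|e_k(\gamma_k)-e_k(4^k)|\le
Cw_k\int_{4^{-k}}^\infty(4^kr)^{-1}\beta(r)\,\frac{dr}r .
\]
Divide by $w_k$ and sum over $k$. By Lemma \ref{lem:beta} and
(\ref{eq:dual}) we get $\sum_kw_k^{-1}e_k(\gamma_k)\le C$. Since
$Z_ky_k=y_k$,
\[
\int\VV(y)\,d\mu=\sum_kT_ky_k
\le\sum_ke_k(\gamma_k)^{1/2}\|y_k\|_{(\gamma_k)}.
\]
The Cauchy--Schwarz inequality now gives (\ref{eq:LP}).
\end{proof}

\section{Integrability conditions}\label{sec5}

In this section $\phi,\psi:[0,\infty)\to[1,\infty)$ are
nondecreasing. Let $\WW_\varrho^{\phi,\psi}$ be the set of
$u\in\WW_\varrho$ such that, for some representation (\ref{eq:fg}),
the function
\[
|\nabla u|^2\phi(|\nabla u|)+|\bar g|^2\psi(|\bar g|)
\]
is locally integrable in $\check Q_T$.

\begin{theorem}\label{th:orlicz}
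For every operator (\ref{eq:L}) the following are equivalent.
\begin{enumerate}
\item[\rm(a)] For each $u\in\WW_\varrho^{\phi,\psi}$, the process
$X^u_{s,\cdot}$ is a $P_{s,x}$-Dirichlet process on $[s,T]$ for q.e.\
$(s,x)$.
\item[\rm(b)]
$\displaystyle\liminf_{y\to\infty}
\frac{\phi(y)\psi(y)}{(\log\log\log y)^2}>0$.
\end{enumerate}
\end{theorem}

We prove sufficiency first. Necessity is contained in Proposition
\ref{prop:ex} below. Both parts use the following observation. If
(\ref{eq:qe2}) holds, then
\begin{equation}\label{eq:discr}
V(h;(0,1])<\infty\iff
V(k\mapsto h(4^{-k});\{0,1,\dots\})<\infty .
\end{equation}
Indeed, by the Cauchy--Schwarz inequality the total variations of $h$
on the intervals $[4^{-k-1},4^{-k}]$ are square summable. So $h$
differs from the step function equal to $h(4^{-k})$ on
$(4^{-k-1},4^{-k}]$ by a function of finite $2$-variation. Note also
that adding a square summable sequence does not affect finiteness of
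the $2$-variation.

\begin{proof}[Proof of {\rm(b)$\Rightarrow$(a)}]
The set $\{(s,x):V(h_{s,x};(0,1])=\infty\}$ is Borel. By Theorem
\ref{th:crit} it suffices to show that it is null for each test
measure $\mu$. Take $\chi\in C_c^\infty(\check Q_T)$ with
$0\le\chi\le1$ and $\chi=1$ near the support of $\mu$. On this
support, replacing $u$ by $v=\chi u$ changes $h_{s,x}$ by a Lipschitz
function of $r\in(0,1]$. So from now on $h$ is formed from $v$. By
the proof of Lemma \ref{lem:qe}, (\ref{eq:qe2}) holds $\mu$-a.e.

Let $\varphi$ be smooth and even, with $\varphi=1$ for $|\xi|\le1$
and $\varphi=0$ for $|\xi|\ge2$. Let $S_k$ have symbol
$\varphi(2^{-k}\xi)$, and put $\Delta_k=S_k-S_{k-1}$. We have
$|e^{-r|\xi|^2/2}-\varphi(\sqrt r\xi)|\le Cm_r$. So Lemma
\ref{lem:trace} shows that $\sum_k|h(4^{-k})-S_kv(s,x)|^2<\infty$
$\mu$-a.e. By (\ref{eq:discr}) it remains to prove that
\begin{equation}\label{eq:goal}
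\VV((\Delta_kv)_{k\ge1})<\infty\qquad\mu\text{-a.e.}
\end{equation}

We have
\[
\nabla v=\bar p+\bar e,\qquad \partial_tv=q^0+\dv\bar q,
\]
where $\bar p=\chi\nabla u$, $\bar q=\chi\bar g$,
$\bar e=u\nabla\chi\in\Lb_2(\R;H^1)$ and $q^0\in\Lb_2$. The functions
$|\bar p|^2\phi(|\bar p|)$ and $|\bar q|^2\psi(|\bar q|)$ are
integrable.

Let $\phi_k$ and $\psi_k$ be the largest powers of $2$ not exceeding
$\phi(2^{k/2})$ and $\psi(2^{k/2})$ respectively. By (b),
$\phi_k\psi_k\ge cw_k^2$ for all $k\ge1$. Put
\[
\gamma_k=4^k\min\{\phi_k/w_k,\,w_k\}.
\]
Then $4^k/w_k\le\gamma_k\le4^kw_k$ and
\begin{equation}\label{eq:gam}
w_k4^{-k}\gamma_k\le\min\{\phi_k,w_k^2\},\qquad
w_k4^k\gamma_k^{-1}\le\min\{C\psi_k,w_k^2\}.
\end{equation}
Put
\[
\bar p_k=\bar p\,\one_{\{\phi(|\bar p|)\ge\phi_k\}},\qquad
\bar q_k=\bar q\,\one_{\{\psi(|\bar q|)\ge\psi_k\}}.
\]
As $\phi,\psi$ are nondecreasing, $|\bar p-\bar p_k|$ and
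$|\bar q-\bar q_k|$ are at most $2^{k/2}$.

Define operators on vector fields by
$R_k=2^k\Delta^{-1}\Delta_k\dv$ and $R'_k=2^{-k}\Delta_k\dv$, where
$\Delta^{-1}$ is the inverse Laplacian. Their symbols are dilates of
fixed smooth functions supported in $\{1/2\le|\xi|\le2\}$. So they
are uniformly bounded on $\Lb_\infty$, and
$\sum_k(\|R_kf\|_2^2+\|R_k'f\|_2^2)\le C\|f\|_2^2$. We have
\[
(\gamma_k-\partial_t)\Delta_kv
=\gamma_k2^{-k}R_k(\bar p+\bar e)-2^kR'_k\bar q-\Delta_kq^0 .
\]
Let $F_k$ be the right-hand side with $\bar p_k,\bar q_k$ in place of
$\bar p,\bar q$, and put
\[
y_k(s)=\int_s^\infty e^{-\gamma_k(t-s)}F_k(t)\,dt.
\]
The function $\Delta_kv$ is given by the same formula without the
truncation. Hence, everywhere,
\[
|\Delta_kv-y_k|\le C2^{k/2}(2^{-k}+2^k\gamma_k^{-1})
\le Cw_k2^{-k/2},
\]
which is summable. By Plancherel's theorem,
$\|y_k\|_{(\gamma_k)}^2=\gamma_k^{-1}\|F_k\|_2^2$. Using
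(\ref{eq:gam}) and $\|R_k\bar e\|_2\le C2^{-k}\|\nabla\bar e\|_2$, we
get
\[
w_k\|y_k\|_{(\gamma_k)}^2\le C\phi_k\|R_k\bar p_k\|_2^2
+C\psi_k\|R'_k\bar q_k\|_2^2
+Cw_k^24^{-k}(\|\nabla\bar e\|_2^2+\|q^0\|_2^2).
\]
The field $\bar p_k$ is the same for all $k$ with $\phi_k=2^n$.
Therefore
\[
\sum_k\phi_k\|R_k\bar p_k\|_2^2
\le C\sum_{n\ge0}2^n\int_{\{\phi(|\bar p|)\ge2^n\}}|\bar p|^2
\le C\int|\bar p|^2\phi(|\bar p|)<\infty .
\]
The terms with $\bar q_k$ are treated in the same way. Proposition
\ref{prop:LP} shows that $\VV(y)<\infty$ $\mu$-a.e., and
(\ref{eq:goal}) follows.
\end{proof}

For the converse we use the following result of Lewko and Lewko
\cite[Theorem 2]{LL}. If $\xi_1,\xi_2,\dots$ are i.i.d.\ with mean
zero and variance $\sigma^2\in(0,\infty)$, then
\begin{equation}\label{eq:LL}
\frac{\VV(\xi_1,\dots,\xi_n)^2}{2\sigma^2n\log\log n}\to1
\quad\text{in probability.}
\end{equation}

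\begin{proposition}\label{prop:ex}
Suppose that {\rm(b)} fails, and let $0<s_0<T$. There is
$u\in\WW_\varrho$, independent of $L_t$, with $\partial_tu=\dv\bar g$
and the following properties.
\begin{enumerate}
\item[\rm(i)] For every $C>0$,
\[
\int_0^T\Big(\|\nabla u(t)\|_\infty^2\,\phi(C\|\nabla u(t)\|_\infty)
+\|\bar g(t)\|_\infty^2\,\psi(C\|\bar g(t)\|_\infty)\Big)dt<\infty .
\]
\item[\rm(ii)] For a.e.\ $x\in\R^d$, $X^u_{s_0,\cdot}$ is not a
Dirichlet process on $[s_0,T]$ under $P_{s_0,x}$.
\end{enumerate}
By {\rm(C2)}, statement {\rm(a)} therefore fails.
\end{proposition}
\begin{proof}
Choose $y_j\uparrow\infty$, $j\ge1$, with
$\sqrt{\phi(y_j)\psi(y_j)}\le9^{-j}\ell(y_j)$. Take this sequence so
sparse that the integers $n_j=\lfloor\frac1{10}\log y_j\rfloor$
satisfy $n_{j+1}\ge2n_j$. Put
\[
\kappa_j=\sqrt{\phi(y_j)/\psi(y_j)}\le\ell(y_j),\qquad
\varepsilon_j=\frac{8^{-j}}{\sqrt{\phi(y_j)\psi(y_j)}},\qquad
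J_j=(n_j,2n_j].
\]
For $k\in J_j$ let $c_k=(\varepsilon_j/n_j)^{1/2}$ and
$\gamma_k=\kappa_j4^k$. For other $k$ let $c_k=0$ and
$\gamma_k=4^k$. With phases $\vartheta_k$ to be chosen later, define
\[
u(t,x)=\sum_kc_k\,e^{-\gamma_k|t-s_0|}\cos(2^kx_1+\vartheta_k).
\]
Then $\partial_tu=\dv\bar g$, where $\bar g=(g^1,0,\dots,0)$ and
\[
g^1(t,x)=-\operatorname{sgn}(t-s_0)\sum_kc_k\gamma_k2^{-k}
e^{-\gamma_k|t-s_0|}\sin(2^kx_1+\vartheta_k).
\]

(i) Let $a_j(t)=\sum_{k\in J_j}c_k2^ke^{-\gamma_k|t-s_0|}$. Then
$|u|,|\nabla u|\le\sum_ja_j$ and $|\bar g|\le\sum_j\kappa_ja_j$.
Moreover $a_j\le2\cdot4^{n_j}\le2y_j^{1/7}$, and
\[
\int_\R a_j^2\,dt=\frac{\varepsilon_j}{n_j\kappa_j}
\sum_{k,l\in J_j}\frac{2^{k+l+1}}{4^k+4^l}
\le\frac{C\varepsilon_j}{\kappa_j}.
\]
Given $C$, we have $C2^j(1+\kappa_j)a_j\le y_j$ for all large $j$.
Also $\sum_ja_j\le\sup_j2^ja_j$, and likewise for
$\sum_j\kappa_ja_j$. Apart from finitely many finite terms, the
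integral in (i) is therefore bounded by a constant multiple of
\[
\sum_j4^j\big(\phi(y_j)+\kappa_j^2\psi(y_j)\big)
\frac{\varepsilon_j}{\kappa_j}=2\sum_j2^{-j}.
\]
As $\varrho^2$ is integrable, the same bounds show that the series
for $u$ converges in $\WW_\varrho$. It therefore converges in
$C([0,T];\Lb_{2,\varrho})$.

(ii) Put $\xi_k(x)=\cos(2^kx_1+\vartheta_k)$. Then
$h_{s_0,x}(r)=\sum_kc_ke^{-4^kr/2}\xi_k(x)$, and so
\[
\Big|h_{s_0,x}(4^{-n})-\sum_{k\le n}c_k\xi_k(x)\Big|
\le C\sum_k4^{-|k-n|}c_k .
\]
The right-hand side is square summable in $n$, because
$\sum c_k^2=\sum\varepsilon_j<\infty$.

Let the $\vartheta_k$ be independent and uniform on $[0,2\pi]$. For
fixed $x$ the $\xi_k(x)$ are i.i.d., with mean zero and variance
$1/2$. By (\ref{eq:LL}),
\[
\frac{\VV((c_k\xi_k(x))_{k\in J_j})^2}{\varepsilon_j\log\log n_j}\to1
\quad\text{in probability.}
\]
Here
$\varepsilon_j\log\log n_j\ge c\,\varepsilon_j\ell(y_j)\ge c(9/8)^j$.
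Hence $\VV((c_k\xi_k(x))_k)=\infty$ almost surely. By Fubini's
theorem we can fix the phases so that this holds for a.e.\ $x$. For
such $x$ we have $V(h_{s_0,x};(0,1])=\infty$. By (C2), Theorem
\ref{th:crit}(ii) applies at $(s_0,x)$ for a.e.\ $x$.
\end{proof}

\begin{remark}
Take $\phi=\psi\equiv1$ in Proposition \ref{prop:ex}. Then
$\bar g\in\Lb_2(0,T;\Lb_\infty)$, so $u$ satisfies (\ref{eq:Kl}) for
every $p$.

The same example shows that the subsequence in part (iv) of
Klimsiak's theorem cannot be dispensed with for general partitions.
For each $m$ there is a finite family of partitions of $[s_0,T]$, of
mesh at most $1/m$, with the following property: for all $|x|\le m$
outside a set of measure $2^{-m}$, one of them gives
$h_{s_0,x}(\cdot-s_0)$ a quadratic sum larger than $m$. Indeed, it is
enough to consider partitions with rational interior points, and
there are countably many of those. List these families one after
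another. By the Borel--Cantelli lemma and Theorem \ref{th:crit}(i),
along the resulting single sequence the quadratic sums of
$X^u_{s_0,\cdot}$ are unbounded in $P_{s_0,x}$-probability for a.e.\
$x$.
\end{remark}

\begin{corollary}\label{cor}
Let $u\in\WW_\varrho$. Suppose that, for some representation
(\ref{eq:fg}), one of the functions
\[
{\rm(i)}\ |\bar g|^2\ell(|\bar g|)^2,\qquad
{\rm(ii)}\ |\nabla u|^2\ell(|\nabla u|)^2,\qquad
{\rm(iii)}\ |\bar f|^2\ell(|\bar f|)
\]
is locally integrable in $\check Q_T$. Then $X^u_{s,\cdot}$ is a
$P_{s,x}$-Dirichlet process on $[s,T]$ for q.e.\ $(s,x)$. In
particular, this holds for every time-independent
$u\in H^1_\varrho$. In none of the three cases can the factor
$\ell^2$, respectively $\ell$, be replaced by a nondecreasing
function $\ge1$ of smaller order.
\end{corollary}
\begin{proof}
Cases (i) and (ii), with their optimality, follow from Theorem
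\ref{th:orlicz} with $\phi\equiv1$ and $\psi\equiv1$ respectively. If
$u$ does not depend on time, take $\bar g=0$.

The two representations in (\ref{eq:fg}) can be linked by
$\bar f=\bar g+\frac12a\nabla u$ and $f^0=g^0+b\cdot\nabla u$. So the
optimality of (iii) follows from Proposition \ref{prop:ex} with
$\phi=\psi$. For its sufficiency, by Theorem \ref{th:orlicz} with
$\phi=\psi=\ell$, we need only show that
$|\nabla u|^2\ell(|\nabla u|)$ is locally integrable. We use the
perturbation argument of Meyers \cite{Me}.

Let $Y$ be the linear space of vector fields on $\R^{1+d}$ with
$\int|f|^2\ell(|f|)<\infty$. It contains $\Lb_2\cap\Lb_p$ for $p>2$.
A linear operator $U$ that is bounded on $\Lb_2$ and on $\Lb_p$ maps
$Y$ into $Y$. Indeed, splitting $f$ at height $y$ gives
\[
\int_{\{|Uf|>y\}}|Uf|^2\le C\int_{\{|f|>y\}}|f|^2
+Cy^{2-p}\int_{\{|f|\le y\}}|f|^p .
\]
It remains to integrate against $\ell'(y)\,dy$ and use
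$\ell'(y)\le1/y$.

Let $v=\chi u$ with $\chi\in C_c^\infty(\check Q_T)$. Put
$E=I-a/\Lambda$ on $Q_T$ and $E=0$ elsewhere, so that
$|E|\le1-\lambda/\Lambda$. Then
\[
\partial_tv+\tfrac\Lambda2\Delta v
=q^0+\tfrac\Lambda2\dv(E\nabla v+\bar q),\qquad
\bar q=\Lambda^{-1}(2\chi\bar f+ua\nabla\chi),
\]
where $q^0\in\Lb_2$ has compact support. We have $\bar q\in Y$,
because $u$ is locally in $\Lb_{2+4/d}$ by the parabolic embedding
theorem. Taking Fourier transforms, we get
\[
\nabla v=\bar z+\mathcal R(E\nabla v+\bar q).
\]
Here $\mathcal R$ has symbol
$\Lambda\,\xi\otimes\xi/(\Lambda|\xi|^2-2i\omega)$, and $\bar z$ is
the gradient of the heat potential of $q^0$. By the parabolic
Hardy--Littlewood--Sobolev inequality,
$\bar z\in\Lb_2\cap\Lb_{2+4/d}\subset Y$.

The operator $\mathcal R$ has norm at most $1$ on $\Lb_2$, and it is
bounded on every $\Lb_p$, $1<p<\infty$ (see
\cite[Chapter IV]{LSU}). By the Riesz--Thorin theorem,
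$\mathcal RE$ is a strict contraction on $\Lb_2$ and on $\Lb_p$ for
some $p>2$. Hence
$\nabla v=(I-\mathcal RE)^{-1}(\bar z+\mathcal R\bar q)\in Y$.
\end{proof}

\section{Appendix}

The estimate below is of the type obtained in \cite{Ta,Qi,LL}. We
include a proof of the form needed in Lemma \ref{lem:LZ}.

\begin{lemma}\label{lem:mart}
If $M$ is a continuous square-integrable martingale and $n\ge1$, then
\[
E\,V_n(M;[0,\infty))^2\le Cw_n\,E\langle M\rangle_\infty,
\]
where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
Let $W$ be a one-dimensional Brownian motion. We first show that
\begin{equation}\label{eq:BM}
E\,V_n(W;[0,1])^2\le Cw_n .
\end{equation}
For $j\ge0$ and $0\le i<2^j$ let $O_{j,i}$ be $2^j$ times the squared
oscillation of $W$ on $[i2^{-j},(i+2)2^{-j}]$. Then
$E(O_{j,i}-y)^+\le Ce^{-cy}$ for $y\ge0$. An interval
$I\subset[0,1]$ of length in $(2^{-j-1},2^{-j}]$ lies in one of these
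intervals. The squared increment of $W$ over $I$ is then at most
\[
2y|I|+2^{-j}(O_{j,i}-y)^+.
\]
In a family of nonoverlapping intervals, each pair $(j,i)$ is used at
most four times.

Let $j_0=\lceil2\log_2n\rceil$. The intervals with $j>j_0$ have
length at most $n^{-2}$, and there are at most $n$ of them. So they
contribute at most the square of the $\frac14$-H\"older norm of $W$,
which is integrable. Therefore
\[
E\,V_n(W;[0,1])^2\le2y+C(j_0+1)e^{-cy}+C .
\]
Taking $y=c^{-1}\log(j_0+1)$ gives (\ref{eq:BM}).

Now write $M-M_0=W_{\langle M\rangle}$, where
$\sigma=\langle M\rangle_\infty$ is a stopping time of a filtration
$(\mathcal F_t)$ in which $W$ is a Brownian motion. For
$j\in\mathbb Z$ put $\zeta_j=V_n(W;[2^j,2^{j+1}])$. This variable is
independent of $\mathcal F_{2^j}$ and has the law of
$2^{j/2}\zeta_0$. Since $V_n$ is a seminorm,
\[
V_n(M;[0,\infty))\le\sum_j\one_{\{2^j<\sigma\}}E\zeta_j
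+\sum_j\one_{\{2^j<\sigma\}}(\zeta_j-E\zeta_j).
\]
The first sum is at most $C\sqrt\sigma\,E\zeta_0$. The terms of the
second are orthogonal, so its second moment is at most
$2E\sigma\,E\zeta_0^2$. The lemma now follows from (\ref{eq:BM}).
\end{proof}

\end{document}
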